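# Aging Jets and Anomalous Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time motion of passive tracers in a flow generated by chaotic point vortices is determined rigorously. The vortices move on a horseshoe subject to two nondegeneracy conditions, which are verified for four identical vortices. Outside a set of finite area, the distance of a tracer from the vortices scales as $t^{1/8}$ and its arclength as $t^{7/8}$, with an explicit non-Gaussian limit process. Trapping times in the far field have the tail $t^{-3/4}$. Chaotic jets age: their lifetime scales as $t^{1/4}$, and its limit law is given in closed form.

## 1. Introduction

Hamiltonian chaos often leads to non-Gaussian kinetics, but the corresponding exponents can seldom be derived from the equations of motion. Advection by point vortices is a standard example. With three vortices the flow is typically periodic in a rotating frame, and anomalous transport is associated with sticky islands in a Poincaré section [1]. With four or more, the vortices themselves can be chaotic and this picture is lost.

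For such flows Leoncini and Zaslavsky [2,3] used the notion of a chaotic jet. A test particle is released at distance $\delta$ from a tracer. One records the time $\Delta t$ and the length $\Delta s$ travelled until the separation reaches $\epsilon$, and forms
$$\sigma_L=\frac{\ln(\epsilon/\delta)}{\Delta t},\qquad \sigma_D=\frac{\ln(\epsilon/\delta)}{\Delta s}.$$
Their simulations show power-law lifetimes and an accumulation of these exponents near zero. Long jets appear around the vortex cores and in the far field, and the variance of the arclength grows with an exponent close to $1.75$. There is also evidence for radial diffusion in the far field, with a coefficient of order $r^{-6}$ (see [4] and the discussion in [5]). These findings are numerical or heuristic.

The closest rigorous result we know is due to Fan, Guo and Luo [6]. They show that suitably chosen three-vortex motions near a separatrix carry a selected tracer to any prescribed finite distance. Their result does not describe typical tracers or infinite times.

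In the following we prove a power law for trapping times (Theorem 1), a limit theorem for transport (Theorem 2) and a limit law for jets (Theorem 3). Theorem 4 shows that all three apply to exact motions of four identical vortices. No noise is added, and nothing is assumed about the mixing of tracers near the vortices.

The far-field analysis adapts the method of standard pairs and martingale problems, which gave a Bessel limit for the Galton board [7], together with Lamperti's test functions [8]. The main additional difficulty is that a tracer keeps returning to the singular region near the vortices, where averaging fails. We control these returns using incompressibility, hyperbolic times [9] and Hopf's ergodic theorem.

## 2. Vortex and tracer motion

Consider finitely many vortices $z_j(t)$ of circulations $2\pi\Gamma_j$, with $\Gamma=\sum\Gamma_j>0$ and $\sum\Gamma_jz_j=0$. A tracer obeys
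$$\dot{\bar z}=-i\sum_j\frac{\Gamma_j}{z-z_j}=-i\Big(\frac\Gamma z+\sum_{l\ge2}\frac{Q_l(t)}{z^{l+1}}\Big),\qquad Q_l=\sum_j\Gamma_jz_j^l, \tag{1}$$
where the series holds for large $|z|$. Each vortex is advected by the others, and a tracer placed on a vortex moves with it. We write
$$Q=Q_2,\qquad \Pi(t)=\int_0^tQ,\qquad s(t)=\int_0^t|\dot z|.$$

Let $\sigma$ be the shift on $\{0,1\}^{\mathbb Z}$. A *horseshoe* consists of three Hölder functions of a sequence $\omega$: a configuration $\mathbf z(\omega)$, a time $\rho(\omega)>0$ and an angle $\phi(\omega)$. The vortex motion starting from $\mathbf z(\omega)$ must be free of collisions and reach $e^{i\phi(\omega)}\mathbf z(\sigma\omega)$ at time $\rho(\omega)$, up to relabelling equal vortices.

A vortex state $x=(\omega,\alpha)$ stands for the configuration $e^{i\alpha}\mathbf z(\omega)$. Its law $\mu$ is the fair Bernoulli measure times the uniform law of $\alpha$. We choose the unit of time so that $\rho$ has mean one. One step of the motion is
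$$S(x,z)=(Tx,F_xz),\qquad T(\omega,\alpha)=(\sigma\omega,\alpha+\phi(\omega)),$$
where $F_x$ is the tracer map over the time $\rho(\omega)$. The map $S$ is invertible and preserves the infinite measure $m=\mu\times\text{area}$. Let $t_n$ and $\alpha_n$ be the time and angle after $n$ steps, and put $r_n=|z(t_n)|$ and $\Pi_n=\Pi(t_n)$.

We make two assumptions, both on the vortices alone.

**(H1)** For $2\le l\le6$, $e^{il\phi}$ is not of the form $c\,g\circ\sigma/g$ with $c$ constant and $g$ continuous of modulus one.

**(H2)** $v=\lim n^{-1}E|\Pi_n|^2$ is positive.

For (H1) it suffices that $e^{il\phi}$ differ at the two constant sequences. The limit in (H2) exists by Lemma 1.

By Sinai's lemma [10], a Hölder function is the sum of a Hölder function of $(\omega_j)_{j\le0}$ and a Hölder coboundary $b\circ\sigma-b$. Rotating $\mathbf z(\omega)$ by $b(\omega)$, we may assume that $\phi$ depends only on $(\omega_j)_{j\le 0}$. We also write $\rho=\rho^-+b\circ\sigma-b$ in this way. Fix $\lambda=e^{-\kappa}<1$ so that all these functions are Lipschitz for
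$$\operatorname{dist}(\omega,\omega')=\lambda^{\min\{|j|:\,\omega_j\ne\omega'_j\}},$$
and let $\|\cdot\|$ be the Lipschitz norm.

Let $\mathcal F_n$ be generated by $\alpha$, $z(0)$ and $(\omega_j)_{j\le n}$. An *atom* of $\mathcal F_n$ is obtained by fixing these data. The symbols $E_n$ and $P_n$ denote averaging over the remaining $\omega_j$. Positive constants $c,C$ may change from line to line.

**Lemma 1.** *Assume (H1). There is $\gamma<1$ such that, for $2\le l\le6$, small real $\nu$ and $0\le j\le n$,*
$$\big|E_j[\,g(\sigma^n\omega)\,h(\sigma^j\omega)\,e^{il\alpha_n-i\nu t_n}]\big|\le C\|g\|\|h\|\gamma^{n-j}. \tag{2}$$
*Moreover,*
$$E_0\big[|\Pi_{k+1}|^2-|\Pi_k|^2\big]=v+O(\gamma^k),\qquad E_0\big[\Pi_{k+1}^2-\Pi_k^2\big]=O(\gamma^k). \tag{3}$$
*If $v=0$, then $\Pi_n=\chi\circ T^n-\chi$ for a continuous $\chi$ with $\chi(\omega,\alpha)=e^{2i\alpha}\chi(\omega,0)$.*

*Proof.* On Lipschitz functions of $(\omega_j)_{j\le0}$ consider the operator
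$$\mathcal Pg=e^{i(l\phi-\nu\rho^-)}E_0[g\circ\sigma].$$
By the complex Ruelle–Perron–Frobenius theorem [10, Ch. 4], its spectral radius is less than one unless the multiplier is cohomologous to a constant. So its powers decay exponentially at $\nu=0$, and by perturbation they do so uniformly for small $\nu$.

In (2), absorb $e^{-i\nu b(\sigma^n\omega)}$ into $g$. Replace $h(\sigma^j\omega)e^{i\nu b(\omega)}$ by its conditional expectation at $j'=\lfloor(j+n)/2\rfloor$, at a cost $O(\|h\|\lambda^{j'-j})$. Conditioning on $\mathcal F_{j'}$ now produces $\mathcal P^{n-j'}$, which proves (2).

Write $q_n=\Pi_{n+1}-\Pi_n=e^{2i\alpha_n}q(\sigma^n\omega)$. The expressions in (3) are built from $q_k\bar q_j$ and $q_kq_j$ with $j\le k$. For $j\le k/2$ their averages are exponentially small by (2). For $j>k/2$, write these products as $G(\sigma^j\omega)$ and $e^{4i\alpha_j}G'(\sigma^j\omega)$. Changing the symbols of index at most $-i$ changes $G$ and $G'$ by $O(\lambda^i)$, uniformly in $k-j$. Hence $E_0[q_k\bar q_j]=E[q_{k-j}\bar q_0]+O(\lambda^j)$, while (2) with $l=4$ applies to $E_0G'$. Summing and enlarging $\gamma$ gives (3).

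Finally, the series
$$\chi=\sum_{n<0}(q_n-E_0q_n)-\sum_{n\ge0}E_0q_n$$
converges uniformly. The function
$$M=q_0-\chi\circ T+\chi=\sum_{n\in\mathbb Z}(E_1q_n-E_0q_n)$$
is a continuous martingale difference, so $v=E|M|^2$. Since $\mu$ has full support, $v=0$ forces $M\equiv0$. ∎

We next bound the sensitivity of a tracer. Let $d=d(x,z)$ be its distance to the nearest vortex.

**Lemma 2.** *During one step the displacement is at most $C$, and the arclength $\ell$ is at most $C/d$. There is $C_1$ such that, for states $x,x'$ with the same $\alpha$ and all $z,z'$,*
$$|F_xz-F_{x'}z'|\le e^{\Lambda(x,z)}\Delta,\qquad \Lambda=\frac{C_1}{d},\quad \Delta=|z-z'|+\operatorname{dist}(\omega,\omega'). \tag{4}$$

*Proof.* By compactness the vortices are bounded and uniformly separated. Near vortex $j$ put $z-z_j=e^{u+i\vartheta}$. The velocity induced by the other vortices, minus $\dot z_j$, is smooth and vanishes at $z_j$. Thus
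$$\dot u=f_1,\qquad\dot\vartheta=\Gamma_je^{-2u}+f_2,$$
where $f_1,f_2$ and their derivatives in $u$, $\vartheta$ and the vortex positions are bounded. So $d$ changes by a bounded factor during a step, which gives the first assertions.

If $\Delta\ge cd$, then (4) follows from bounded displacement. Otherwise both tracers stay at distance comparable to $d$ from their nearest vortex, and the two vortex motions differ by $O(\Delta)$. For $d$ bounded below, apply Gronwall's lemma with rate $Cd^{-2}$.

For small $d$, the equations above show that $|u-u'|/d+|\vartheta-\vartheta'|+\Delta$ grows at exponential rate at most $C/d$. Its initial value is $O(\Delta/d^2)$, and powers of $1/d$ are absorbed in $e^{C_1/d}$. In both cases the difference of step durations contributes $O(\Delta/d)$. ∎

Note that $\Lambda1_{\{\Lambda>\eta\}}\in L^1(m)$ for every $\eta>0$.

After a close encounter, the tracer position can depend strongly on symbols far in the future, which prevents averaging. Put $C_0=\sum_{i\ge1}\lambda^{i/4}$. We call the time $n$ *good* if, on the current atom of $\mathcal F_n$ and for every $k\ge0$, any two sequences agreeing up to index $n+k$ give positions after $n$ steps within $C_0\lambda^k$ of each other.

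Let $\hat r_n$ be the minimum of $r_n$ over the atom. Both goodness and $\hat r_n$ are $\mathcal F_n$-measurable. At good times $\hat r_n\le r_n\le\hat r_n+C_0$. The time $0$ is always good.

**Lemma 3.** *For large $L$, if $n$ is good and $\hat r_n>L$, then $n+1$ is good. There is a set $\mathcal B$ with $m(\mathcal B)<\infty$ such that $n$ is good for $p=(x,z)$ whenever $S^np\notin\mathcal B$.*

*Proof.* For large $L$ we have $\Lambda\le\kappa/4$ when $|z|>L$. The first claim follows from (4) and $\lambda^{3/4}(C_0+1)\le C_0$.

Let $\Lambda^*=\Lambda1_{\{\Lambda>\kappa/4\}}$ and
$$\mathcal B=\Big\{\sup_{n\ge1}\frac1n\sum_{j=1}^n\Lambda^*\circ S^{-j}>\frac\kappa4\Big\}.$$
The maximal ergodic inequality, valid for infinite invariant measures [11], gives $m(\mathcal B)\le4\|\Lambda^*\|_1/\kappa$. If $S^np\notin\mathcal B$, the values $\Lambda_j=\Lambda(S^jp)$ satisfy
$$\sum_{j=i}^{n-1}\Lambda_j\le\frac\kappa2(n-i)\qquad(0\le i<n). \tag{5}$$

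Take another point $p'$ of the same atom. Iterating (4), the two positions at step $j\le n$ differ by at most $\sum_{i<j}e^{\kappa(n-i)/2}\lambda^{n-i}$. Hence $|d_j-d_j'|\le C\lambda^{(n-j)/2}$, with $C$ independent of $C_1$. On the other hand, (5) gives $d_j\ge2C_1/(\kappa(n-j))$ for $j<n$.

Taking $C_1$ large from the outset, we obtain $d_j'\ge\frac23d_j$. Thus every point of the atom satisfies (5) with $3\kappa/4$ in place of $\kappa/2$. For two such points agreeing up to index $n+k$, iteration of (4) gives the required bound $\lambda^k\sum_{i\ge1}\lambda^{i/4}$. ∎

## 3. Trapping times

From now until Section 6 we assume (H1) and (H2). The radial motion in the far field is governed by the operator
$$\mathcal Lf=v\,\partial_J(J^{-2}\partial_Jf)=\frac v{4r}\,(r^{-5}f')',\qquad J=r^2.$$
In particular $\mathcal Lr^p=\frac v4p(p-6)r^{p-8}$.

**Lemma 4.** *Let $R$ be large and $k=\lceil\ln^2R\rceil$. Suppose that $f'$ is supported in $[R/2,2R]$ and that $|f^{(i)}|\le R^{-i}$ for $i=1,2,3$. At a good time $n$,*
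$$E_n[f(r_{n+k+1})-f(r_{n+k})]=\mathcal Lf(\hat r_n)+O(kR^{-9}).$$
*All terms vanish unless $\hat r_n\in[R/4,4R]$.*

*Proof.* The last statement follows from bounded displacement. Otherwise, reset the clock at step $n$ and let $z_*$ be the position there. Put $\Omega=\Gamma/|z_*|^2$ and $z^0(t)=z_*e^{i\Omega t}$. For $t\le t_{k+1}$, equation (1) gives
$$z(t)-z^0(t)=i\,\overline{\Pi(t)}/\bar z_*^{\,3}+O(kR^{-4}),$$
and
$$\frac{df}{dt}=W(t,z):=2f_J\sum_{l\ge2}\operatorname{Im}(Q_lz^{-l}).$$
Here $W$, $\nabla W$ and $\nabla^2W$ are of orders $R^{-4}$, $R^{-5}$ and $R^{-6}$. Up to $O(R^{-6})$, the gradient at $z^0$ equals that of the term $l=2$ at $z_*$. Taylor's formula therefore yields
$$W(t,z(t))=W(t,z^0(t))+(J^{-2}f_J)_J\frac{d|\Pi|^2}{dt}-f_{JJ}\operatorname{Re}\Big(z_*^{-4}\frac{d\,\Pi^2}{dt}\Big)+O(kR^{-9}),$$
with the coefficients evaluated at $z_*$.

Integrate over $[t_k,t_{k+1}]$ and average. In the second and third terms, replacing $z_*$ by one of its values on the atom costs $O(kR^{-9})$. By (3) they contribute $\mathcal Lf(\hat r_n)+O(kR^{-9})$.

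In the first term, the multipoles $l\ge7$ contribute $O(R^{-9})$. For $l\le6$, condition on the next $\lfloor k/2\rfloor$ symbols. By goodness this fixes $z_*$ and $\Omega$ up to $O(\lambda^{k/2})$. With these values frozen,
$$\int_{t_k}^{t_{k+1}}Q_l\,e^{-il\Omega t}dt=e^{il\alpha_k-il\Omega t_k}g(\sigma^k\omega),\qquad\|g\|\le C.$$
By (2) its average is $O(\gamma^{k/2})$, which is smaller than any power of $R$. ∎

**Lemma 5.** *For smooth $f$ put*
$$g_f(r)=\max_{1\le i\le3}\ \sup_{r/8\le u\le8r}u^i|f^{(i)}(u)|.$$
*Let $a\le b$ be bounded stopping times. Suppose that, when $a<b$, the time $a$ is good and $\hat r_n>L$ for $a\le n<b$. Then*
$$\Big|E_a\Big[f(\hat r_b)-f(\hat r_a)-\sum_{n=a}^{b-1}\mathcal Lf(\hat r_n)\Big]\Big|\le C\,1_{\{a<b\}}E_a\Big[\frac{g_f(\hat r_a)}{\hat r_a}+\frac{g_f(\hat r_b)}{\hat r_b}+\sum_{n=a}^{b-1}\frac{g_f(\hat r_n)}{\hat r_n^{17/2}}\Big],$$
*with $C$ independent of the large number $L$.*

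*Proof.* First let $f$ be as in Lemma 4. The increments $\xi_n=f(r_{n+1})-f(r_n)$ are $O(R^{-4})$, and
$$\sum_{n=a}^{b-1}\xi_n=\sum_{n=a}^{b-1}\xi_{n+k}+\sum_{n=a}^{a+k-1}\xi_n-\sum_{n=b}^{b+k-1}\xi_n.$$
Lemma 4 applies to the first sum on the right, because $\{a\le n<b\}\in\mathcal F_n$ and these times are good. The other two sums, and the replacement of $r$ by $\hat r$ at the endpoints, cost $O(1/R)$. Each error vanishes unless the corresponding $\hat r$ lies in $[R/4,4R]$.

For general $f$, decompose $f'$ by a smooth dyadic partition of unity and add the estimates. ∎

**Lemma 6.** *Fix $L$ large. Start at a good time $a$ with $\hat r_a=r>L$. Let $\zeta$ be the first subsequent time with $\hat r\le L$, and $b_R$ the first time from $a$ on with $\hat r\ge R$. Then*
$$P_a(b_R<\zeta)\asymp(r/R)^6\qquad(R\ge r), \tag{6}$$
$$P_a(\zeta-a>N)\asymp\min(1,r^6N^{-3/4}), \tag{7}$$
$$E_a\#\{a\le n<\zeta:\hat r_n\le R\}\le Cr^6R^2, \tag{8}$$
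$$P_a\big(\hat r\text{ leaves }(0.9r,1.1r)\text{ within }N\text{ steps}\big)\le C(Nr^{-8}+r^{-1}). \tag{9}$$
*The lower bounds and (9) are asserted for $r\ge2L$.*

*Proof.* For (9), apply Lemma 5 to a nonnegative function varying on the scale $r$, equal to $0$ at $r$ and to $1$ outside the interval.

Next take $f=r^6\pm r^{23/4}$. Then $\mathcal Lf=\mp\frac{23}{64}vr^{-9/4}$, which dominates the error $O(r^{-5/2})$ for large $L$. So for bounded stopping times $b\le\zeta$,
$$E_a\hat r_b^6+\frac v4E_a\sum_{n=a}^{b-1}\hat r_n^{-9/4}\le2r^6,\qquad E_a\hat r_b^6\ge\frac{r^6}2. \tag{10}$$
Likewise $f=r^8$ gives $E_a(b-a)\le CE_a\hat r_b^8$. Letting $b$ increase to $\zeta\wedge b_R$, we find
$$E_a(\zeta\wedge b_R-a)\le Cr^6R^2.$$
At that time $\hat r$ is either at most $L$ or in $[R,R+C]$, so (10) gives (6).

Markov's inequality and (6) with $R=N^{1/8}$ give the upper bound in (7). By (9), a tracer that reaches $R$ stays near $R$ for $cR^8$ steps with probability at least $1/2$. Taking $R=\max(r,CN^{1/8})$ gives the lower bound.

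For (8), take $f(u)=u^6/(1+u^6/R^6)$. Then $\mathcal Lf\le0$ everywhere, and $\mathcal Lf\le-cR^{-2}$ on $[R/2,R]$. Since $g_f(u)\le Cu^6$, (10) bounds all errors in Lemma 5 by $Cr^6$. The expected number of visits to $[R/2,R]$ is therefore at most $Cr^6R^2$. Summing over dyadic intervals proves (8). ∎

**Theorem 1.** *Let $L$ be large, let $|z(0)|=r\ge3L$, and let $\tau$ be the first time at which $|z|=L$. Uniformly in $z(0)$ and $u\ge1$,*
$$\mu(\tau>u)\asymp\min(1,r^6u^{-3/4}),\qquad \mu(s(\tau)>u)\asymp\min(1,r^6u^{-6/7}).$$

*Proof.* The time $\tau$ lies between the times $t_\zeta$ for the thresholds $L+C$ and $L-C_0$, and $t_n\asymp n$. So the first estimate is (7).

A step at radius $\hat r$ has length comparable to $1/\hat r$. By (8), the mean length travelled below radius $R$ is at most $Cr^6R$. Markov's inequality and (6) with $R=u^{1/7}$ give the upper bound. A stay of $cR^8$ steps near $R$ has length at least $c'R^7$, which gives the lower bound as before. ∎

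## 4. Transport properties

Let $X$ be the squared Bessel process of dimension $1/2$ started at zero. It is the unique nonnegative solution of $dX=\frac12dt+2\sqrt X\,dB$, with $B$ a Brownian motion [12]. Put $\mathcal R_t=(8vX_t)^{1/8}$. The density of $\mathcal R_t$ is proportional to $r\exp(-r^8/16vt)$.

**Theorem 2.** *There is an invariant set $\mathcal U$ of initial data $(x,z)$, whose complement has finite $m$-measure, with the following properties.*

*(a) Almost every tracer in $\mathcal U$ is unbounded, returns infinitely often to a fixed disc, has zero Lyapunov exponent, and satisfies $s(t)/t\to0$. Almost everywhere outside $\mathcal U$, $s(t)/t$ has a positive finite limit.*

*(b) Under any probability $\mathbb P\ll m$ carried by $\mathcal U$, as $N\to\infty$,*
$$\Big(\frac{|z(Nt)|}{N^{1/8}},\ \frac{s(Nt)}{N^{7/8}}\Big)_{t\ge0}\ \Longrightarrow\ \Big(\mathcal R_t,\ \Gamma\int_0^t\frac{du}{\mathcal R_u}\Big)_{t\ge0}$$
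*in the topology of locally uniform convergence.*

*(c) For any absolutely continuous ensemble giving positive mass to $\mathcal U$, and any $q>0$,*
$$\liminf_{t\to\infty}\ t^{-7q/8}\inf_{c\in\mathbb R}E|s(t)-c|^q>0.$$

In particular, the variance of the arclength grows at least as fast as $t^{7/4}$. For a uniform cloud of tracers of radius $R_0$, the probability of lying outside $\mathcal U$ is $O(R_0^{-2})$.

*Proof.* We use the reference probability $P=\mu\times\text{Gaussian}$, which is equivalent to $m$ and bounded by $Cm$. Fix a horizon $t_*$, consider steps $n\le t_*N$, and put $R=N^{1/8}$.

*Counting flights.* A *flight* $[\beta_i,\zeta_i)$ begins at the first good time after the preceding flight with $\hat r\ge2L$. It ends when $\hat r\le L$. At most one flight can both begin by step $t_*N$ and last longer than $t_*N$ steps. The lower bound in (7) therefore gives
$$E\sum_{\beta_i\le t_*N}\min(\hat r_{\beta_i}^6,R^6)\le CR^6. \tag{11}$$
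In particular, the mean number of flights is $O(R^6)$.

Let $\mathcal A=\mathcal B\cup\{|z|\le3L\}$, a set of finite measure. By Lemma 3, every time spent outside $\mathcal A$ belongs to a flight. Define $\mathcal U$ as the complement of $\bigcap_{n\in\mathbb Z}S^n\mathcal A$.

The points whose forward orbit stays in $\mathcal A$ form a set of finite measure that $S$ maps into itself. This set is therefore invariant up to a null set, and almost every orbit in $\mathcal U$ is outside $\mathcal A$ infinitely often. By (7) with threshold $L-C_0$, and by invariance of $m$, almost every orbit also visits $\mathcal D=\{|z|\le L\}$ infinitely often.

Let $\mathcal E\subset\mathcal D$ consist of the points that leave $\mathcal A$ before returning to $\mathcal D$. Almost every orbit in $\mathcal U$ visits $\mathcal E$ infinitely often, and a new flight begins between any two visits.

Hopf's ratio theorem [11] says that, for $w\in L^1(m)$, the ratio of the Birkhoff sums of $w$ and $1_{\mathcal E}$ has a finite limit almost everywhere that the latter sum diverges. Together with (11), this gives
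$$R^{-6}\sum_{n\le t_*N}|w|\circ S^n\quad\text{is bounded in probability on }\mathcal U,\qquad w\in L^1(m). \tag{12}$$

*Flights begin at small radii.* Fix $\eta>0$. Let $\mathcal V$ be the set of points with $|z|\le\eta R/4$ that reach radius $\eta R$ within $R^7$ steps, with $r_j>\eta R/4$ at all intermediate steps.

All times of such a crossing are good, and $\hat r$ must grow by a factor $1.1$ eleven times in succession. By (9), each such growth has conditional probability $O_\eta(1/R)$. Hence $m(\mathcal V)=O_\eta(R^2R^{-11})$. Since $m$ is invariant and $P\le Cm$, the probability of visiting $\mathcal V$ by step $t_*N$ is $O_\eta(1/R)$.

By (12), with probability tending to one on $\mathcal U$, every slower crossing contains a time outside $\mathcal A$. A flight is then in progress before the radius $\eta R$ is reached. Letting $\eta=\eta_N$ decrease to zero slowly enough, we conclude that, with probability tending to one on $\mathcal U$,
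$$r_n<\eta_NR\quad\text{outside flights and at the start of every flight, for all }n\le t_*N. \tag{13}$$

*The martingale problem.* Discard the first flight with $\hat r_{\beta_i}>\eta_NR$, and all later flights. Let $I_n$ be the indicator of the remaining flights, and define the adapted process
$$Y_n=I_n\hat r_n^8/(8vN).$$
From (8) and (11), for every $R'$,
$$E\sum_{n\le t_*N}I_n1_{\{\hat r_n\le R'\}}\le CR^6R'^2. \tag{14}$$

For $\Phi\in C_c^\infty[0,\infty)$ put $f(r)=\Phi(r^8/8vN)$. Then
$$\mathcal Lf=N^{-1}\mathcal G\Phi,\qquad \mathcal G=2y\,\partial_y^2+\tfrac12\partial_y,\qquad g_f(r)\le C\min(r^8/N,1).$$
Given stopping times $a\le b\le t_*N$, apply Lemma 5 to the part of each retained flight between them. There are three kinds of errors.

* The jumps and boundary errors at the two ends of a flight are $O(\hat r_{\beta_i}^8/N)$. By (11) their expected sum is $O(\eta_N^2)$.
* The boundary errors at $a$ and $b$ are $O(1/R)$.
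* The remaining error is at most $CN^{-1}E\sum I_n\hat r_n^{-1/2}$. By (14), summed over dyadic $R'\le R$, this is $O(R^{-1/2})$.

Consequently, uniformly in $a$ and $b$,
$$E\Big|E_a\Big[\Phi(Y_b)-\Phi(Y_a)-\frac1N\sum_{n=a}^{b-1}I_n\,\mathcal G\Phi(Y_n)\Big]\Big|\longrightarrow0. \tag{15}$$

A cutoff $\Phi$ on the scale $K$ has $|\mathcal G\Phi|\le C/K$, so (15) gives $\limsup P(\max Y_n>K)\le C/K$. Applied to $\Phi$ and $\Phi^2$, it gives
$$E\big(\Phi(Y_b)-\Phi(Y_a)\big)^2\le CE(b-a)/N+o(1).$$
By Aldous's criterion [13], the processes $Y_{\lfloor Nt\rfloor}$ are tight under $P$, and hence under $\mathbb P$. Their jumps tend to zero, so all limits are continuous and start at zero.

Let $\Theta=d\mathbb P/dP$, $a=\lfloor Nt'\rfloor$ and $b=\lfloor Nt''\rfloor$, with $0<t'<t''\le t_*$. By martingale convergence, $E_a\Theta\to\Theta$ in $L^1(P)$. The bracket in (15) is bounded. So its $\mathbb P$-expectation against any uniformly bounded $\mathcal F_a$-measurable variables tends to zero.

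By (12) and (13), the fraction of times with $I_n=0$ tends to zero in $\mathbb P$-probability. Every limit under $\mathbb P$ therefore solves the martingale problem for $\mathcal G$, and so has the law of $X$. Using (13), bounded displacement and $t_n/n\to1$, we obtain the convergence of the radius in (b).

*The arclength.* In the far field $|\dot z|=(\Gamma+o(1))/|z|$. After a continuous cutoff at radius $\eta R$, the rescaled arclength therefore converges, jointly with the radius, to the corresponding cutoff integral.

The omitted steps in $\mathcal A$ have total length of order $R^6$ in probability, by (12) with $w=\ell1_{\mathcal A}$. The omitted steps in retained flights have mean total length at most $C\eta R^7$, by (14). Finally, $\int_0^tdu/\mathcal R_u$ is finite, because $E\mathcal R_u^{-1}=Cu^{-1/8}$. Letting $\eta\to0$ completes (b).

*Parts (a) and (c).* Recurrence was shown above, and unboundedness follows from (b). Birkhoff averages of integrable functions converge almost everywhere, and by (12) their limit on $\mathcal U$ is zero. Since $\Lambda\le\eta+\Lambda1_{\{\Lambda>\eta\}}$ for every $\eta>0$, the averages of $\Lambda$ also tend to zero there. By Lemma 2, the Lyapunov exponent and $\lim s(t)/t$ vanish on $\mathcal U$. On the complement, which has finite measure, apply Birkhoff's theorem to the positive integrable function $\ell$.

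The variable $\int_0^1du/\mathcal R_u$ is positive. It is arbitrarily small with positive probability, because $X$ can rise quickly to any level and stay above half of it. Its law thus charges two open intervals at positive distance from each other, and (c) follows from (b). ∎

## 5. Jets

Fix $0<\delta<\epsilon$. At time $t$, release a test particle at distance $\delta$ from the tracer, in an independent uniform direction. Let $\Delta t$ and $\Delta s$ be the lifetime and length of the resulting jet.

**Theorem 3.** *Under any probability $\mathbb P\ll m$ carried by $\mathcal U$, as $t\to\infty$,*
$$\Big(\frac{\Delta t}{t^{1/4}},\frac{\Delta s}{t^{1/8}}\Big)\Longrightarrow\Big(\frac{\mathcal R_1^2U}{\Gamma},\ \mathcal R_1U\Big),\qquad U=\frac{\tan\vartheta}2+\frac{\sqrt{(\epsilon/\delta)^2-\cos^2\vartheta}}{2|\cos\vartheta|},$$
*where $\vartheta$ is uniform and independent of $\mathcal R_1$. The limiting lifetime has the tail*
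$$\operatorname{Prob}\big(\mathcal R_1^2U/\Gamma>u\big)\sim\frac{\epsilon\,E\mathcal R_1^2}{\pi\delta\,\Gamma}\,\frac1u .$$

*Proof.* Put $r=|z(t)|$. By Theorem 2, $r/t^{1/8}\Rightarrow\mathcal R_1$, so $r\to\infty$ in probability. Over a time $O(r^2)$ the radius changes by $O(1/r)$. While the separation $w$ is bounded, (1) gives
$$\dot w=-i\Gamma\bar w/\bar z^2+O(r^{-3}).$$

Write $w=(w_1+iw_2)z/|z|$, and let $u$ be the elapsed time in units of $r^2/\Gamma$. Then
$$\frac{dw_1}{du}=O(1/r),\qquad\frac{dw_2}{du}=-2w_1+O(1/r).$$
The initial angle $\vartheta$ between $w$ and $z$ is uniform and independent of $r$. On bounded intervals of $u$,
$$|w|^2\longrightarrow\delta^2\big[\cos^2\vartheta+(\sin\vartheta-2u\cos\vartheta)^2\big].$$
For $\cos\vartheta\ne0$ the limit first reaches $\epsilon^2$ at $u=U$, and it does so transversally. Hence $\Gamma\Delta t/r^2\to U$ and $\Delta s/r\to U$.

On the four half-neighbourhoods of $\vartheta=\pm\pi/2$ we have $U\sim(\epsilon/\delta\pm1)/(2|\cos\vartheta|)$, with each sign occurring twice. Thus $\operatorname{Prob}(U>u)\sim\epsilon/(\pi\delta u)$. Dominated convergence gives the stated tail. ∎

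The jet exponents therefore decay in distribution as $\sigma_L\sim t^{-1/4}$ and $\sigma_D\sim t^{-1/8}$. These powers do not depend on $\epsilon$ or $\delta$.

## 6. Four identical vortices

It remains to realize the hypotheses. We use Melnikov's method, which is classical for vortices [14]. The three-vortex separatrix below is the one whose effect on a distant particle is exploited in [6]. Letters introduced in Sections 3–5 are reused here.

**Theorem 4.** *The system of four identical vortices has horseshoes satisfying (H1) and (H2).*

*Proof.* The unit of time is irrelevant, so take $\Gamma_j=1/3$. Then $\dot{\bar z}_j=-i\,\partial H/\partial z_j$, with $H=\frac13\sum_{j<k}\ln|z_j-z_k|^2$. Write
$$z_j=-\frac Z4+\frac{ae^{2\pi ij/3}+be^{-2\pi ij/3}}{\sqrt3}\quad(j=1,2,3),\qquad z_4=\frac{3Z}4.$$
Put $I=|a|^2+|b|^2$, and fix the angular impulse $I+\frac34|Z|^2=\frac34D^2$, with $D$ large. With $\theta=\arg Z$, the variables $(A,B)=(a,b)e^{-i\theta}$ are canonical for the system reduced by rotations. Set $V=AB$. Up to a constant,
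$$H=\tfrac13\ln|A^3-B^3|^2-D^{-2}\big(\tfrac43I+\tfrac23\operatorname{Re}V\big)+O(D^{-3}),\qquad\dot\theta=\tfrac43D^{-2}+O(D^{-4}). \tag{16}$$
Both expressions are analytic in $1/D$. We work at $H=\frac13\ln\frac12$, and identify configurations that differ by a cyclic permutation of the first three vortices.

*The separatrix.* Let $D=\infty$ and $I=1$. With $\xi=|A|^2-|B|^2$ and $\vartheta=\arg(A/B)$,
$$4|A^3-B^3|^2=1+3\xi^2-(1-\xi^2)^{3/2}\cos3\vartheta.$$
The nondegenerate saddle $\xi=0$, $\cos3\vartheta=-1$ is the collinear configuration, which rotates with angular velocity one. By homogeneity it is a hyperbolic periodic orbit in its energy level.

On its separatrix the equations of motion give $\dot\xi=-(1-\xi^2)^{3/2}\sin3\vartheta$. The angular velocities of $A$ and $B$ are $(2\pm3\xi\pm\xi^3)/(2\pm2\xi)$. For $y=\xi^2$ it follows that $\dot y^2=4y^2(3-6y-y^2)$, and so
$$y=\frac1{1+\frac2{\sqrt3}\cosh(2\sqrt3\,t)},\qquad V=\tfrac12\sqrt{1-y}\;e^{i\beta_0+i\beta(t)},\qquad\dot\beta=\frac{2-3y-y^2}{1-y}.$$
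Here $\beta(0)=0$, the phase $\beta_0$ is arbitrary, and $\sqrt3-1\le\dot\beta\le2$.

Let $V^\sharp=V-\dot V/2i$, with the derivative taken along this unperturbed flow. It vanishes on the collinear orbit. Put $g(y)=\sqrt{1-y}/\dot\beta$. Integration by parts gives
$$\int_{\mathbb R}V^\sharp dt=e^{i\beta_0}\mathcal M,\qquad\mathcal M=\int_0^\infty\Big(-\frac{dg}{dt}\Big)\sin\beta\,dt.$$

We claim that $\mathcal M>0$. The derivative
$$g'(y)=\frac{y(7-y)\sqrt{1-y}}{2(2-3y-y^2)^2}$$
is at least $y/2$ on the whole range $0\le y\le2\sqrt3-3$, and at most $y$ for $y\le1/100$. Also $\sin\beta\ge0$ on $[0,3/2]$, and $\sin\beta\ge1/3$ on $[1/2,1]$. Since $y(1/2)>1/5$, $y(1)<1/10$ and $y(3/2)<1/100$,
$$\mathcal M\ge\frac1{12}\Big(\frac1{25}-\frac1{100}\Big)-\frac{10^{-4}}2>0.$$

*The horseshoe and (H1).* The periodic orbit, its invariant manifolds and their asymptotic phases depend smoothly on $1/D$. By (16), the function $\tilde I=I-\frac23D^{-2}\operatorname{Re}V$ satisfies
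$$\dot{\tilde I}=-\tfrac43D^{-2}\operatorname{Im}V^\sharp+O(D^{-3}).$$
Measured by $\tilde I$, the splitting of the manifolds is therefore $-\frac43D^{-2}\mathcal M\sin\beta_0+O(D^{-3})$, in the $C^1$ sense. The simple zero at $\beta_0=0$ gives a transverse homoclinic orbit.

By the Smale–Birkhoff theorem [15], an iterate of the return map has an invariant set Hölder conjugate to the full two-shift. The zero sequence codes the periodic orbit, and a sequence with a single $1$ codes the homoclinic orbit. This is a horseshoe in our sense, with $\phi$ the increment of $\theta$.

Over one period of the periodic orbit, $\theta$ increases by $\varphi=\frac{8\pi}3D^{-2}(1+o(1))$. This function is analytic and nonconstant, so $\varphi/2\pi$ is irrational for all but countably many large $D$. We take such $D$.

Let $\phi_0$ be the value of $\phi$ at the zero sequence, a positive integer multiple of $\varphi$. By Hölder continuity, the periodic sequence with word $10^j$ has total angle $c+j\phi_0+o(1)$ as $j\to\infty$. For a suitable $j$, no $l$-th multiple of its difference from $\phi_0$, with $2\le l\le6$, lies in $2\pi\mathbb Z$. Taking the words $0$ and $10^j$ as new symbols gives (H1) and retains the homoclinic orbit.

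*Verification of (H2).* We have
$$3Q=2ab+\tfrac34Z^2,\qquad\dot{\bar Z}=-\tfrac{4i}3\big(Z^{-1}+\tfrac23abZ^{-3}+O(D^{-4})\big).$$
Hence
$$\frac d{dt}(Z^3\bar Z)=\frac{8i}3\Big(Z^2+\overline{ab}\,e^{4i\theta}-\frac{ab}3\Big)+O(1/D).$$
Eliminating $Z^2$ gives
$$3Q=\frac d{dt}\Big[\frac9{32i}Z^3\bar Z+\frac{e^{2i\theta}}{8i}(9V+3\bar V)\Big]+e^{2i\theta}q^\sharp,\qquad q^\sharp=\tfrac94V^\sharp-\tfrac34\overline{V^\sharp}+O(1/D),$$
where $q^\sharp$ is smooth in $(A,B,1/D)$.

Suppose that $v=0$ for arbitrarily large admissible $D$. By Lemma 1 there is then a continuous function $\psi$ on the suspension of the reduced horseshoe with
$$\dot\psi+2i\dot\theta\,\psi=q^\sharp.$$

Use the subscript $p$ for values on the periodic orbit. As $\varphi/2\pi$ is irrational, the periodic solution $\psi_p$ is unique, so it has the period of that orbit. Since $q_p^\sharp=O(1/D)$, integration over one period gives $(e^{2i\varphi}-1)\psi_p=O(1/D)$. Thus $\psi_p=O(D)$, and the equation yields $\dot\psi_p=O(1/D)$.

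Let $t_\pm$ be the asymptotic phases of the homoclinic orbit, and put $e_\pm(t)=\psi(t)-\psi_p(t+t_\pm)$ along it. By continuity of $\psi$, we have $e_\pm(\pm\infty)=0$. Moreover,
$$\dot e_\pm+2i\dot\theta\,e_\pm=q^\sharp-q_p^\sharp-2i(\dot\theta-\dot\theta_p)\psi_p.$$
For $\pm t\ge0$ the right side is $O(e^{-c|t|})$, uniformly in $D$. As $D\to\infty$ it converges to $\frac94V^\sharp-\frac34\overline{V^\sharp}$, evaluated on the separatrix with $\beta_0=0$. Solving from $\pm\infty$ and using dominated convergence, we get
$$e_-(0)-e_+(0)\longrightarrow\tfrac32\mathcal M>0.$$
But this difference equals $\psi_p(t_+)-\psi_p(t_-)=O(1/D)$, a contradiction. Hence $v>0$ for all large admissible $D$. ∎

## 7. Conclusion

We have derived power-law trapping, non-Gaussian superdiffusion and the law of jets from the deterministic equations of point vortices. For the flows considered, the far field contains no barrier. Apart from a set of finite area, tracers spend asymptotically all their time there, and the vortex dynamics enters their limit laws only through $\Gamma$ and $v$.

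These results have definite limits. The averages include the vortex state, which is drawn from a horseshoe; we prove nothing about Liouville-typical vortex data. The value $7/4$ is the exact scaling exponent of $s^2$ in distribution, but only a lower bound for the variance exponent, since rare trapping near the cores may dominate the moments. It agrees with the value reported in [3], although we do not claim that those simulations had reached the asymptotic regime. Finally, the exponent $2.82$ of [2] describes a histogram of successive jets over a finite run. That is a different statistic from the one in Theorem 3, and it is not derived here.
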